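\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\setenumerate[0]{label=(\roman*)}

\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Coh}{\mathsf{Coh}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\FM}{\mathsf{FM}}
\newcommand{\Ho}{\mathsf{H}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\reg}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Direct Proof of the Embedding Criterion]{A Direct Proof of the Criterion for Embeddings of Derived Categories into Symmetric Powers}
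\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krug determined when the box power of a Fourier--Mukai kernel gives a fully faithful functor to the derived category of a symmetric quotient stack. We give an elementary proof of both directions of his result, without the Bondal--Orlov criterion. The composition of the functor with its adjoint has a kernel which is locally a Koszul complex, and the binomial theorem shows that this complex resolves the reduced diagonal.
\end{abstract}

\maketitle

\section{Introduction}

A family of objects on a variety $X$ gives, by taking box powers, a family of $\sym_n$-equivariant objects on $X^n$. Krug \cite{Krug} found a numerical condition under which the new family induces a fully faithful Fourier--Mukai transform. It applies, for instance, to fine moduli spaces of stable bundles on curves. In this note, we prove his theorem by a direct computation.

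To state it, fix smooth projective varieties $M$ and $X$ over an algebraically closed field $\kk$ of characteristic zero, and put $d:=\dim M$. Let $\cU\in\D(M\times X)$ be any object, with derived fibres $\cU_t\in\D(X)$ for $t\in M$. For $n\ge1$, the $n$ projections $p_i\colon M\times X^n\to M\times X$ give the object $\cU^{\lhd n}:=p_1^*\cU\otimes\dots\otimes p_n^*\cU$, linearised by permuting the factors. It is the kernel of a functor
\[
 I_n:=\FM_{\cU^{\lhd n}}\colon\D(M)\to\D_{\sym_n}(X^n)\,.
\]

\begin{theorem}[{\cite[Thm.\ 1.1]{Krug}}]\label{thm:main}
Assume that, for all $s,t\in M$,
\begin{equation}\label{eq:cond}
 \Hom^*(\cU_s,\cU_t)\cong
 \begin{cases}
  \kk[0]\oplus\kk^{d}[-1]\quad&\text{if $s=t$,}\\
  \kk^{d-1}[-1]&\text{if $s\neq t$.}
 \end{cases}
\end{equation}
Then $I_n$ is fully faithful for all $n\ge d$.
\end{theorem}

For $n\ge2$ the converse holds as well \cite[Thm.\ 6.1]{Krug}. We reprove it as Theorem~\ref{thm:exact}.

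In \cite{Krug}, Theorem~\ref{thm:main} is deduced in a few lines from the Bondal--Orlov criterion \cite{BO}, in the version of Lim and Polishchuk \cite{LP}. The difficulty then lies in that criterion. Its proof \cite[Sect.\ 5]{Bri}, \cite[Sect.\ 4]{LP} uses spanning classes, criteria for a complex to be a flat sheaf, the Kodaira--Spencer map, the Hilbert scheme of points, and generic smoothness. Our proof needs none of these, and this is the sense in which it is simpler. Besides base change and duality for a projection, it quotes only the basic properties of regular sequences.

The argument is as follows. Let $\cA$ be the complex on $M\times M$ with fibres $\Hom^*(\cU_s,\cU_t)$. Up to a twist and a shift, the composition of $I_n$ with its right adjoint has kernel $S^n\cA$. Near the diagonal, \eqref{eq:cond} says that $\cA$ has the form $\reg\to\reg^d$. For $n\ge d$, this makes $S^n\cA$ the Koszul complex of $d$ functions, which cut out a thickening $Z$ of the diagonal. Since morphisms can be composed, $Z$ is a transitive relation. The binomial theorem then forces $Z$ to be reduced.

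The local form of $\cA$ also shortens the proof of the converse. It replaces the arguments of \cite[Sect.\ 6]{Krug} involving Yoneda algebras, Euler characteristics, and semi-continuity.

Several ingredients come from earlier work. The complex $\cA$ and the fibrewise K\"unneth formula appear in \cite{Krug}, and the first two paragraphs of our proof of necessity follow that paper. For moduli spaces, the description of the diagonal as the degeneracy locus of a two-term complex representing $\cA$ is due to Ellingsrud--Str{\o}mme \cite{ES} and Beauville \cite{Bea}. Computing the composition with the adjoint by a Koszul complex is the classical method for the Poincar\'e bundle; see \cite[\S13]{Mum} and \cite{Muk}. Lemma~\ref{lem:relation} is an analogue, in statement and proof, of Cartier's theorem that group schemes in characteristic zero are reduced; compare \cite{Oort}. The main new point is that, by transitivity, this lemma can take the place of the deformation theory behind the Bondal--Orlov criterion.

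Section~\ref{sect:prelim} contains three short lemmas. We prove Theorem~\ref{thm:main} in Section~\ref{sect:sufficient} and its converse in Section~\ref{sect:necessary}.

\section{Preliminaries}\label{sect:prelim}

\subsection{General Conventions}\label{subsect:conventions}

Varieties are integral, points are closed, and functors are derived. We write $\D(Y):=\D^b(\Coh(Y))$ and denote the diagonal by $\Delta_Y\subset Y\times Y$.

The symmetric power $S^nE$ of a perfect complex $E$ is the $\sym_n$-invariant direct summand of $E^{\otimes n}$, formed with the usual sign rule. It commutes with pull-backs and can be computed from any bounded complex of vector bundles representing $E$. For example, $S^n(\kk^r[-1])\cong(\wedge^n\kk^r)[-n]$.

We use the following facts; see \cite[Thms.\ 16.5, 17.3, 17.4]{Mat}. Suppose that the zero scheme $Z$ of a tuple $f=(f_1,\dots,f_d)$ of functions on a smooth variety has codimension $d$. Then $f$ is a regular sequence at every point of $Z$. Consequently, $Z$ has no embedded components, and the Koszul complex $(\wedge^\bullet\reg^d,f\wedge-)$ is quasi-isomorphic to $\reg_Z[-d]$.

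\subsection{Local Models of Complexes}

The next lemma is standard.

\begin{lemma}\label{lem:model}
Let $Y$ be a smooth variety, $E\in\D(Y)$, and $y\in Y$. Near $y$, the object $E$ is isomorphic to a bounded complex of free sheaves whose term in degree $i$ has rank $\dim\Ho^i(E_y)$, where $E_y$ is the derived fibre.
\end{lemma}

\begin{proof}
Represent $E$ near $y$ by a bounded complex of free sheaves of finite rank. If a matrix entry of a differential is non-zero at $y$, it is invertible near $y$, and we can split off an acyclic summand $\reg\xrightarrow{\cong}\reg$. After finitely many steps, all differentials vanish at $y$.
\end{proof}

We call such a complex a \emph{model} of $E$ at $y$.

\subsection{Box Products}

For a $\kk$-scheme $T$ of finite type and a morphism $a\colon T\to M$, let $\cU_a:=(a\times\id_X)^*\cU$. With $\pr_1,\pr_2\colon M\times M\to M$ and $\pi\colon M\times M\times X\to M\times M$ the projections, set
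\[
 \cA:=\pi_*\bigl(\cU_{\pr_1}^\vee\otimes\cU_{\pr_2}\bigr)\in\D(M\times M)\,.
\]
As $\pi$ is flat and proper, base change gives for all $a,b\colon T\to M$ an isomorphism
\begin{equation}\label{eq:basechange}
 \Ho^*\bigl(T,(a,b)^*\cA\bigr)\cong\Hom^*(\cU_a,\cU_b)\,,
\end{equation}
compatible with pull-back in $T$. In particular, the fibre of $\cA$ at $(s,t)$ is $V_{s,t}:=\Hom^*(\cU_s,\cU_t)$.

\begin{lemma}\label{lem:kernel}
For every $\cU$ and every $n\ge1$, the following hold.
\begin{enumerate}
 \item We have $\Hom^*_{\sym_n}(I_n\reg_s,I_n\reg_t)\cong S^nV_{s,t}$ for all $s,t\in M$.
 \item The functor $I_n$ has a right adjoint $R_n$, and $R_nI_n\cong\pr_{1*}\bigl(S^n\cA\otimes\pr_2^*(-)\bigr)\otimes\omega_M[d]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cW_1$ and $\cW_2$ be the two pull-backs of $\cW:=\cU^{\lhd n}$ to $M\times M\times X^n$, and let $\pi_n$ be the projection from this product to $M\times M$. Then $\cW_1^\vee\otimes\cW_2$ is the $n$-th box power of $\cU_{\pr_1}^\vee\otimes\cU_{\pr_2}$ over $M\times M$. The K\"unneth isomorphism $\cA^{\otimes n}\cong\pi_{n*}(\cW_1^\vee\otimes\cW_2)$ is given by the cup product, so it is equivariant. Hence
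\begin{equation}\label{eq:kunneth}
 \bigl(\pi_{n*}(\cW_1^\vee\otimes\cW_2)\bigr)^{\sym_n}\cong S^n\cA\,.
\end{equation}
Taking the fibre at $(s,t)$ gives (i).

Let $p$ and $q$ be the projections from $M\times X^n$ to $M$ and $X^n$, so that $I_n=q_*(\cW\otimes p^*(-))$. Duality for $q$ gives the right adjoint $R_n=\bigl(p_*(\cW^\vee\otimes q^*(-))\bigr)^{\sym_n}\otimes\omega_M[d]$. By flat base change and the projection formula, as in \cite[Prop.\ 5.10]{Huy}, the kernel of $R_nI_n$ is the left-hand side of \eqref{eq:kunneth} tensored with $\pr_1^*\omega_M[d]$. This gives (ii).
\end{proof}

\subsection{Infinitesimal Relations}

Let $N$ be a variety. A closed subscheme $Z\subset N\times N$ is \emph{transitive} if the projection $\pr_{13}\colon N^3\to N\times N$, restricted to $Z\times_NZ=\pr_{12}^{-1}(Z)\cap\pr_{23}^{-1}(Z)$, factors through $Z$.

\begin{lemma}\label{lem:relation}
Let $N$ be an affine variety, and let $Z\subset N\times N$ be a transitive closed subscheme with support $\Delta_N$ and without embedded components. Then $Z=\Delta_N$ as schemes.
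\end{lemma}

\begin{proof}
Write $N=\Spec P$ and $Z=\Spec B$. Every zero divisor of $B$ is nilpotent, and $B_{\mathsf{red}}=P$. Hence $B$ is torsion-free over $P$ via either projection.

The ideal of $\Delta_N$ in $Z$ is generated by the nilpotent elements $u=\pr_1^*h-\pr_2^*h$ with $h\in P$. Fix one of them, and let $m\ge0$ be maximal with $u^m\neq0$. Transitivity gives a ring homomorphism $B\to B\otimes_PB$ with $u\mapsto u\otimes1+1\otimes u$. By the binomial theorem,
\[
 u^{2m}\longmapsto\binom{2m}{m}\,u^m\otimes u^m\,.
\]
The right-hand side is non-zero: the characteristic is zero, and over the fraction field of $P$, the element $u^m\otimes u^m$ is a tensor product of two non-zero vectors. So $u^{2m}\neq0$. This forces $m=0$, which means $u=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:sufficient}

Assume \eqref{eq:cond} and let $n\ge d$. For $s\neq t$, the fibre of $S^n\cA$ at $(s,t)$ is $(\wedge^n\kk^{d-1})[-n]=0$. So $S^n\cA$ vanishes away from the diagonal. We now compute it near a point $(t,t)$.

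\subsection*{Step 1: The Koszul complex}
By Lemma~\ref{lem:model}, there is an open neighbourhood $\Omega$ of $(t,t)$ with
\[
 \cA_{\mid\Omega}\cong\bigl(\reg\cdot e\longrightarrow\reg^d\bigr)\,,\qquad e\mapsto f=(f_1,\dots,f_d)\,,
\]
in degrees $0$ and $1$. Shrinking $\Omega$, we can assume that $\Delta_N\subset\Omega\subset N\times N$ for an affine open $N\subset M$. Let $Z\subset\Omega$ be the zero scheme of $f$. A point $(s,s')\in\Omega$ lies in $Z$ if and only if $\Hom(\cU_s,\cU_{s'})\neq0$, that is, if and only if $s=s'$. So $Z$ has support $\Delta_N$. In particular, it is closed in $N\times N$ and has codimension $d$, hence no embedded components.

As $n\ge d$, the terms of $S^n\cA_{\mid\Omega}$ are $e^{n-i}\cdot\wedge^i\reg^d$ for $0\le i\le d$. By the Leibniz rule, the differential is
\[
 \frac{e^{j}}{j!}\cdot w\longmapsto\frac{e^{j-1}}{(j-1)!}\cdot f\wedge w\qquad(j\ge1)\,.
\]
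This is the Koszul complex of $f$. Hence $S^n\cA_{\mid\Omega}\cong\reg_Z[-d]$.

\subsection*{Step 2: $Z$ is transitive}
Let $a,b,c\colon T\to N$ be the three projections of the affine scheme $T:=Z\times_NZ$. They agree on points, so each pair of them maps $T$ to $\Omega$. By \eqref{eq:basechange},
\[
 \Hom(\cU_a,\cU_b)\cong\bigl\{g\in\reg(T)\mid g\cdot f(a,b)=0\bigr\}\,,
\]
and the morphism given by $g$ is non-zero on the fibre over $y\in T$ exactly if $g(y)\neq0$. The same holds for the pairs $(b,c)$ and $(a,c)$.

By the definition of $T$, we have $f(a,b)=0=f(b,c)$. So $g=1$ gives morphisms $\cU_a\to\cU_b\to\cU_c$. On every fibre, both are non-zero scalars, because $\Hom(\cU_s,\cU_s)=\kk$. Their composition is therefore given by a nowhere vanishing function $g$ with $g\cdot f(a,c)=0$. Such a $g$ is a unit, so $f(a,c)=0$. This says that $Z$ is transitive, and Lemma~\ref{lem:relation} gives $Z=\Delta_N$.

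\subsection*{Step 3: Conclusion}
We have shown that $S^n\cA[d]$ is locally isomorphic to $\reg_{\Delta_M}$, so it is a line bundle on the diagonal. By Lemma~\ref{lem:kernel}(ii), $R_nI_n\cong(-)\otimes L$ for some line bundle $L$ on $M$.

The rest is formal; compare \cite[Lem.\ A1.1.1]{Joh}. Since $R_nI_n$ is faithful, so is $I_n$. Hence, for every $F\in\D(M)$, the unit $F\to R_nI_nF\cong F\otimes L$ is a monomorphism. Like every monomorphism in a triangulated category, it is the inclusion of a direct summand. The complement is zero, because the endomorphism spaces of $F$ and $F\otimes L$ have the same finite dimension. So the unit is an isomorphism, and $I_n$ is fully faithful.\qed

\begin{remark}
If $\cU$ is the universal family of a fine moduli space, Lemma~\ref{lem:relation} is not needed. As in Step 2, the two pull-backs of $\cU$ to $Z\times X$ are isomorphic, so the two projections $Z\to M$ agree by the universal property.

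For general $\cU$, the lemma accounts for a real obstruction. In characteristic $p$, let $M=X=\IP^1$, and let $\cU$ be the structure sheaf of the graph of $x\mapsto x^p$. Then \eqref{eq:cond} holds, but $Z$ is given by $(x-y)^p=0$. Here $I_1$ is not fully faithful, since the rank $p$ bundle $I_1(\reg)$ decomposes. This is the known counterexample to the Bondal--Orlov criterion in positive characteristic; see \cite[Sect.\ 3]{HLS}.
\end{remark}

\section{Proof of Necessity}\label{sect:necessary}

In this section, $\cU\in\D(M\times X)$ is arbitrary.

\begin{theorem}[{\cite[Thm.\ 6.1]{Krug}}]\label{thm:exact}
Let $n\ge2$. Then $I_n$ is fully faithful if and only if \eqref{eq:cond} holds and $n\ge d$.
\end{theorem}

Equivalently, the set of integers $n\ge2$ for which $I_n$ is fully faithful is $[\max\{d,2\},\infty)$ if \eqref{eq:cond} holds, and is empty otherwise.

\begin{proof}
One direction is Theorem~\ref{thm:main}. For the other, let $I_n$ be fully faithful. For $s\neq t$, Lemma~\ref{lem:kernel}(i) gives $S^nV_{s,t}=0$. The $n$-th power of a non-zero even vector is non-zero, and so is the product of $n$ independent odd vectors. Hence
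\begin{equation}\label{eq:odd}
 \text{for $s\neq t$, the space $V_{s,t}$ lies in odd degrees and has dimension less than $n$.}
\end{equation}

Now fix $t\in M$ and put $V:=V_{t,t}$. Lemma~\ref{lem:kernel}(i) gives $S^nV\cong\Hom^*(\reg_t,\reg_t)\cong\bigoplus_i(\wedge^i\kk^d)[-i]$. In particular, the identity $e\in V^0$ of $\cU_t$ is non-zero. Multiplication by $e^{n-1}$ embeds $V$ into $S^nV$, so $V^{<0}=0$ and $V^0=\kk\cdot e$. The inclusion
\begin{equation}\label{eq:inclusion}
 e^{n-1}\cdot V^{\ge2}\ \oplus\ \bigoplus_{i=0}^n e^{n-i}\cdot\wedge^iV^1\ \subset\ S^nV\cong\bigoplus_{i=0}^d(\wedge^i\kk^d)[-i]
\end{equation}
is then an equality in degree $1$, so $\dim V^1=d$. As $n\ge2$, counting dimensions in degree $2$ gives $V^2=0$.

If $d=0$, then \eqref{eq:inclusion} gives $V=\kk$, and we are done. Let $d\ge1$. A model of $\cA$ at $(t,t)$ has the form
\[
 0\to\reg\to\reg^d\to0\to\cdots
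\]
with $\reg$ in degree $0$. Choose a point $(s,s')$ with $s\neq s'$ at which this model is defined. By \eqref{eq:odd}, we have $V^0_{s,s'}=0$, hence $\dim V^1_{s,s'}=d-1$. Using \eqref{eq:odd} again, we get $n\ge d$. The sum over $i$ on the left of \eqref{eq:inclusion} now has dimension $2^d=\dim S^nV$, so $V^{\ge2}=0$. This proves \eqref{eq:cond} on the diagonal. It also shows that the model has no further terms, so $V_{s,s'}\cong\kk^{d-1}[-1]$ at the chosen point.

Finally, by \eqref{eq:odd}, a model of $\cA$ at any point off the diagonal has terms only in odd degrees, so its differential is zero. Hence the graded dimension of the fibres of $\cA$ is locally constant on $(M\times M)\setminus\Delta_M$. This set is irreducible, so all these fibres are isomorphic to $\kk^{d-1}[-1]$.
\end{proof}

\end{document}
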